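\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Tight Bounds for Light Spanners with Small Hop-Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore and Milenkovi\'c [ICALP'25] proved that any $n$ points of doubling dimension $d$ admit a $(1+\eps)$-spanner with hop-diameter $k$ and lightness $\eps^{-O(d)}\cdot kn^{2/k}$. This bound multiplies the price of small stretch by the price of few hops. \emph{Is the product necessary?}

We show that the two prices add, and we determine both. For every fixed integer $d\ge2$, all $n\ge(2/\eps)^d$ and all $k\le n$, the optimal lightness is $\Theta(\Psi_\eps(n,k)+\eps^{-(d+1)})$. For $k\le\log n$, the term $\Psi_\eps(n,k)$ equals $kn^{2/k}$ if $k$ is odd and $k(n/\eps)^{2/k}$ if $k$ is even. For larger $k$ it is of order $\log n/\log(2k/\log n)$. Our framework needs no tree cover. In particular, for fixed $\eps$ and every integer $\kappa\ge1$, it gives \emph{every} $n$-point metric a $(2\kappa-1)(1+\eps)$-spanner with hop-diameter $k$ and lightness $O(kn^{2/k}+n^{1/\kappa})$.
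\end{abstract}

\section{Introduction}

Let $X$ be a metric space with $n\ge2$ points, and write $|uv|$ for the distance between $u$ and $v$. Consider a graph $H$ on $X$ in which an edge $uv$ has weight $|uv|$. It is a \emph{$t$-spanner with hop-diameter $k$} if any two points $u,v$ are joined by a path of length at most $t|uv|$ that has at most $k$ edges (\emph{hops}). The number $t$ is the \emph{stretch}. The \emph{lightness} of $H$ is its weight divided by the weight of a minimum spanning tree (MST) of $X$. The space has \emph{doubling dimension} at most $d$ if each of its balls is covered by $2^d$ balls of half the radius.

Lightness is well understood when the number of hops is unrestricted. Le and Solomon~\cite{LS19} showed that $(1+\eps)$-spanners in $\mathbb R^d$ can have lightness $O(\eps^{-d}\log\frac1\eps)$, and that $\Omega(\eps^{-d})$ is necessary. For doubling metrics, the work of Gottlieb~\cite{Got15}, Borradaile et al.~\cite{BLW19}, and Le and Solomon~\cite{LS23} led to lightness $\eps^{-(d+1)}\operatorname{polylog}\frac1\eps$. La et al.~\cite{La25} proved that the exponent $d+1$ is optimal. For general metrics, Chechik and Wulff-Nilsen~\cite{CW16} obtained stretch $(2\kappa-1)(1+\eps)$ with lightness $O_\eps(n^{1/\kappa})$.

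The number of edges needed for a given hop-diameter is also known. For fixed $\eps$ and $d$, and for $k\ge2$, it is $\Theta(n\alpha_k(n))$ \cite{ADM95,KLMS22,LMS23}. Here $\alpha_k\ge1$ is the usual inverse Ackermann hierarchy: $\alpha_2(n)=\Theta(\log n)$, $\alpha_3(n)=O(\log\log n)$, $\alpha_k(n)=O(\log^*n)$ for $k\ge4$, and $\alpha_k(n)=O(1)$ for $k>\log n$.

For lightness and hop-diameter together, Arya et al.~\cite{ADM95} made both $O(\log n)$ in Euclidean space. Dinitz et al.~\cite{DES08} proved this optimal, as part of a tight tradeoff between depth and lightness for spanning trees. Elkin and Solomon~\cite{ES15} obtained hop-diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(\rho\log_\rho n)$ in doubling metrics, through a transformation that applies to other metrics as well.

The closest work to ours is that of Bhore and Milenkovi\'c~\cite{BM25}, who control the exact number of hops. A \emph{$(\gamma,t)$-tree cover} is a family of $\gamma$ weighted trees on the vertex set $X$ such that no tree contracts a distance and every pair has stretch at most $t$ in some tree. They turn a cover whose trees have lightness $L$ into a $t$-spanner with hop-diameter $k$ and lightness $O(\gamma L\cdot kn^{2/k})$. With the light tree covers of Chang et al.~\cite{CCL25}, this gives lightness $\eps^{-O(d)}\cdot kn^{2/k}$ in doubling metrics. The known lower bounds account for each of the two factors separately, but not for their product.

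\begin{question}\label{q}
What is the optimal lightness as a function of $n$, $k$ and $\eps$ together? What is it for metrics that have no light tree cover?
\end{question}

\subsection{Our contributions}

Throughout, $\eps\in(0,\frac12)$, $1\le k\le n$, and $\log$ is the binary logarithm. Implied constants are absolute unless stated otherwise. Define
\[
\Psi(n,k)=\begin{cases}kn^{2/k}&\text{if }k\le\log n,\\[2pt]
\dfrac{\log n}{\log(2k/\log n)}&\text{if }k>\log n,\end{cases}
\qquad
\Psi_\eps(n,k)=\begin{cases}\Psi(n,k)&\text{if $k$ is odd},\\
\eps^{-2/k}\,\Psi(n,k)&\text{if $k$ is even}.\end{cases}
\]
Our main result, proved in Section~\ref{sec:doubling}, replaces the product by a sum.

\begin{restatable}{theorem}{thmdoubling}\label{thm:doubling}
Let $d\ge2$. Every $n$-point metric of doubling dimension at most $d$ has a $(1+\eps)$-spanner with hop-diameter $k$ and lightness
\[O\bigl(\Psi_\eps(n,k)\bigr)+2^{O(d)}\eps^{-(d+1)}.\]
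\end{restatable}

The term that grows with $n$ does not depend on the dimension, and for odd $k$ it does not depend on $\eps$ either. For $k=n$, the theorem removes the polylogarithmic factor from the bound of~\cite{LS23}. In Section~\ref{sec:lb} we show that the first term is optimal, including its dependence on the parity of $k$.

\begin{restatable}{theorem}{thmlb}\label{thm:lb}
Every spanner with hop-diameter $k$ for the points $1,\dots,n$ of the real line has lightness $\Omega(\Psi(n,k))$, whatever its stretch. For every $n\ge1/\eps$ and every $k$, there is a set of $n$ points in the plane, of doubling dimension at most $2$, on which every $(1+\eps)$-spanner with hop-diameter $k$ has lightness $\Omega(\Psi_\eps(n,k))$.
\end{restatable}

The new part is the second statement. The first is due to~\cite{BM25} for $k\le\log n$ and to~\cite{DES08} for larger $k$, and our argument reproves it along the way.\footnote{The arXiv version of~\cite{BM25} states the bound $\Omega(kn^{2/k})$ for all $k\le n$. It can hold only for $k=O(\log n)$, since the optimal lightness does not increase with $k$.}

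The second term of Theorem~\ref{thm:doubling} is optimal by~\cite[Section 3]{La25}. For a fixed integer $d\ge2$ and $n\ge(2/\eps)^d$, that paper gives an $n$-point metric of doubling dimension $d$ on which all $(1+\eps)$-spanners have lightness $\Omega(\eps^{-(d+1)})$. (Its proof loses a logarithm only for $d=1$.) For these $d$ and $n$, the answer to the first half of Question~\ref{q} is therefore
\[\Theta\bigl(\Psi_\eps(n,k)+\eps^{-(d+1)}\bigr).\]
The second half is answered in Section~\ref{sec:general}.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
For every integer $\kappa\ge1$, every $n$-point metric has a $(2\kappa-1)(1+\eps)$-spanner with hop-diameter $k$ and lightness
$O\bigl(\eps^{-2}\log\frac1\eps\cdot(\Psi(n,k)+n^{1/\kappa})\bigr)$.
\end{restatable}

For fixed $\kappa$ and fixed $\eps<1/\kappa$, this is optimal for every $k$, assuming Erd\H{o}s's girth conjecture. We do not claim that its dependence on $\eps$ is optimal. Three further consequences are proved in Section~\ref{sec:cor}.

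\begin{restatable}{corollary}{corother}\label{cor:other}
The following spanners with hop-diameter $k$ exist.
\begin{enumerate}
\item[(a)] If $X$ has a $(\gamma,t)$-tree cover, however heavy, then it has a $(1+\eps)t$-spanner with lightness $O(\Psi_\eps(n,k))+(\gamma t/\eps)^{O(1)}$.
\item[(b)] If $X\subset\mathbb R^d$ with $d\ge2$, and $k$ is even or exceeds $\log n$, then $X$ has a $(1+\eps)$-spanner with lightness $O_d(\Psi_\eps(n,k)+\eps^{-d}\log^2\frac1\eps)$.
\item[(c)] If $X$ has doubling dimension $d$ and $k\ge2$, then it has a $(1+\eps)$-spanner with lightness $O(\Psi_\eps(n,k))+\eps^{-O(d)}$ and $\eps^{-O(d)}n\alpha_k(n)$ edges.
\end{enumerate}
\end{restatable}

Part (b) is optimal up to the factor $\log^2\frac1\eps$ in its second term. For odd $k\le\log n$ in $\mathbb R^d$, Theorem~\ref{thm:doubling} gives the optimal first term, and we leave the exact second term open.

All our upper bounds come from one framework. At each distance scale, a pair of points either has a good path along a simplified MST, or lies where that tree can be made lighter. The second kind of pair is paid for by the decrease in weight. Charging to a decreasing potential in this way is the approach of~\cite{CW16,BLW19,LS23}. Our contribution is a version of it that keeps exact control of the hops. We also use the standard pattern of climbing through nets and then crossing~\cite{GGN04}, with nets spaced as in the recursion of~\cite{BM25}.

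\section{Upper bound framework for arbitrary metrics}\label{sec:framework}

We use the following conventions here and in Section~\ref{sec:apps}. We assume $n\ge16$, since otherwise the clique suffices. We assume that $\eps\le1/32$ is a power of two, and we allow a factor $1+O(\eps)$ in the stretch. Rescaling $\eps$ then gives the stated bounds. Put $\ell=\log(1/\eps)$ and $\beta=\max\{n^{1/k},4\}$. Note that $\beta^2=O(\Psi(n,k))$, and that $\Psi(n,k)\ge\log n$ for $k\le\log n$.

Scale the metric so that the MST has weight $n$. Then all distances are at most $n$. Fix a Hamiltonian cycle of length between $n$ and $2n$, called the \emph{tour}. A set is \emph{$\sigma$-separated} if its pairwise distances exceed $\sigma$. A \emph{$\sigma$-net} of a set is a maximal $\sigma$-separated subset. The tour shows that a $\sigma$-separated set has at most $2n/\sigma$ points whenever $\sigma\le2n$.

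A \emph{scale} is a number $r=2^i\le2n$ with $i\in\mathbb Z$. A pair $u,v$ has scale $r$ if $r/2<|uv|\le r$. Whenever a scale $r$ is under discussion, $\delta$ denotes $\eps r$.

The goal of this section is the following theorem. It reduces the problem to connecting small sets $Y_r$, one scale at a time, with $h_r$ hops.

\begin{theorem}\label{thm:frame}
Let $X$ be any metric and let $k\ge3$. There is a graph $H_0$ of lightness $O(\Psi_\eps(n,k)+\eps^{-2}\ell)$, and for each scale $r$ there are a $\delta$-separated set $Y_r$ and an integer $h_r\ge1$, such that the following hold.
\begin{enumerate}
\item[(i)] $\sum_r r|Y_r|=O(n\ell/\eps)$, and $|Y_r|\le2\beta^{h_r+2}$ for every $r$.
\item[(ii)] Let $u,v$ have scale $r$. Either $H_0$ contains a $u$--$v$ path with at most $k$ hops and length $|uv|+O(\delta)$, or there are $u',v'\in Y_r$ with $|u'v'|\le2r$ such that $H_0$ contains a $u$--$u'$ path and a $v$--$v'$ path of length $O(\delta)$ with at most $k-h_r$ hops in total.
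\item[(iii)] We have $h_r\ge2$ unless $k$ is odd and $k\le\log n$. In that case there is a set $M$ of at most $2\beta^3$ points such that, for each scale with $h_r=1$, every point has a path to $M$ in $H_0$ with at most $(k-3)/2$ hops and length at most $2\delta$.
\end{enumerate}
\end{theorem}

\subsection{Two hops}

Consider a sequence of $m$ points whose consecutive distances sum to $L$. The classical \emph{median construction} joins the middle point to all the others and recurses on both sides. It has $O(m\log m)$ edges and weight at most $2mL$. Any two points are adjacent or have a common neighbor between them in the sequence. The next lemma provides two-hop paths in an arbitrary metric.

\begin{lemma}\label{lem:two}
For every $M\subseteq X$ there is a graph on $X$ of weight $O(|M|n/\eps)$ in which any $u,v\in M$ are joined by a path with at most two hops and length at most $(1+4\eps)|uv|$.
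\end{lemma}
\begin{proof}
For each scale $r$, take a $\delta$-net $N_r$ of $X$. Join each $u\in M$ to its nearest point of $N_r$, and to every point of $A_r(u)=\{z\in N_r:r/4\le|uz|\le2r\}$. If $u,v$ have scale $r$, then the point $z\in N_r$ nearest to $v$ lies in $A_r(u)$, and $|uz|+|zv|\le|uv|+2\delta$.

Fix $u$. Its edges of the first kind weigh at most $\sum_r\delta=O(n)$. For the second kind, assign to $z\in A_r(u)$ the arc of the tour of length $\delta$ that starts at $z$. The arcs of one scale are disjoint. Linear interpolation extends the function $x\mapsto|ux|$ to a $1$-Lipschitz function on the tour, and on an arc of scale $r$ its values lie in $[r/8,3r]$. Thus each point of the tour lies in at most five arcs, and $\sum_r\delta|A_r(u)|\le10n$. The edges of the second kind therefore weigh at most $20n/\eps$.
\end{proof}

\subsection{Simplifying the MST}\label{sec:mst}

A \emph{dominating tree} is a tree $T$ on a subset of $X$ in which every edge $xy$ has weight at least $|xy|$. We write $w(T)$ for its weight and $|xy|_T$ for its distances.

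Root $T$, and let $\lambda$ be the number of its edges heavier than $r$. The \emph{$r$-pruning} $K$ of $T$ is the subtree formed by the root, the vertices that have a descendant at $T$-distance at least $r$, and the lower endpoints of the edges heavier than $r$. A removed subtree has height less than $r$ and hangs from an edge of weight at most $r$. Hence every vertex is within $T$-distance $2r$ of its lowest ancestor in $K$. A non-root leaf of $K$ either ends an edge heavier than $r$, or has lost weight at least $r$ below it. Hence $K$ has at most $1+\lambda+(w(T)-w(K))/r$ leaves.

\begin{lemma}\label{lem:scale}
Let $r$ be a scale and let $T$ be a dominating tree with $\lambda$ edges heavier than $r$. There exist a dominating tree $T'$ with $V(T')\subseteq V(T)$ and $w(T')\le w(T)$, a set $P\subseteq V(T)$ of \emph{ports}, a subset $Z\subseteq P$, a set $F$ of edges between ports, and a family of edge-disjoint paths of $T$, called \emph{tracks}, with the following properties. Put $\Delta=w(T)-w(T')+(\lambda+1)r$.
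\begin{enumerate}
\item[(a)] Every vertex of $T$ is within $T$-distance $7r$ of $V(T')$ and within $T$-distance $2\delta$ of $P$. The tree $T'$ consists of edges of $T$ and at most $\Delta/\delta$ \emph{new} edges. A new edge $xy$ has weight $|xy|+\delta\le5r$.
\item[(b)] $|Z|=O(\Delta/\delta)$ and $|F|=O(\Delta/(\eps\delta))$. The edges of $F$ have length at most $5r$. The ports on tracks have pairwise $T$-distances greater than $\delta$.
\item[(c)] Every $a\in P\setminus Z$ lies on exactly one track. For every port $c$ with $|ac|\le2r$, one of the following holds:
\begin{itemize}
\item $c\in Z$ and $ac\in F$;
\item $c$ lies on the track of $a$, $|ac|_T<5r$, and there is a port $b$ on the track between $a$ and $c$ such that $|ab|+|bc|_T\le|ac|+2\delta$, where $b=a$ or $ab\in F$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Tracks and ports.} Root $T$ arbitrarily, let $K$ be its $r$-pruning, and put $g=w(T)-w(K)$. A vertex of $K$ is \emph{special} if it is the root, a leaf, a branching vertex, or an endpoint of an edge heavier than $r$. The special vertices cut $K$ into $O(1+\lambda+g/r)$ paths, which are the tracks. (If $K$ is a single vertex, it forms one track.)

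The ports are of two kinds, both defined with respect to $T$-distance. The \emph{markers} form a $\delta$-net of $V(K)$. The \emph{deep ports} form a $\delta$-net of the vertices at distance more than $\delta$ from $V(K)$. Every vertex is then within $2\delta$ of a port. The paths from the deep ports to $K$ have disjoint initial segments of length $\delta/2$, so there are at most $2g/\delta$ deep ports.

A marker is \emph{inner} if its $T$-distance to every special vertex is at least $10r$. For an inner marker $a$, let
\[e(a)=\max\{|ab|_T-|ab| : b\in V(K),\ |ab|\le4r\},\]
and let $b_a$ attain the maximum. Call $a$ \emph{regular} if $e(a)<r$. The set $Z$ consists of all ports other than the regular markers.

\smallskip
\emph{The edges of $F$.} Let $a$ be regular, let $c$ be a port with $|ac|\le2r$, and let $c'$ be the lowest ancestor of $c$ in $K$. Then $|ac'|\le4r$, so $|ac'|_T<5r$. Thus $c'$ is a non-special vertex of the track of $a$. If $c$ is deep, put $ac$ into $F$. A given deep port receives $O(1/\eps)$ such edges, because their other ends are markers within $5r$ of $c'$ on one track.

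The remaining edges of $F$ resemble the breakpoints of a shallow-light tree~\cite{KRY95}. Take a regular $a$, a direction along its track, and an integer $i$ with $2\le i\le e(a)/\delta$. Join $a$ to the first marker $b$ in that direction with $|ab|_T-|ab|\ge i\delta$, provided that it exists and $|ab|_T<5r$.

To verify (c) for a marker $c$, put $i=\lfloor(|ac|_T-|ac|)/\delta\rfloor$. If $i\le1$, take $b=a$. Otherwise, the marker $b$ chosen for $i$ in the direction of $c$ lies between $a$ and $c$, and
\[|ab|+|bc|_T\le|ac|_T-i\delta\le|ac|+\delta.\]

\smallskip
\emph{The tree $T'$.} Let $A$ be the set of inner markers with $e(a)\ge2\delta$. For $a\in A$, put $\bar e(a)=\min\{e(a),r\}$ and $I_a=\{x\in V(K):|ax|_T<10r\}$. The vertices of $I_a$ have degree two in $K$, and their edges in $K$ weigh at most $r$.

Color $A$ cyclically along each track with $20/\eps$ colors. Within one color the sets $I_a$ are disjoint. Within one color, draw an arc from $a$ to $a'\ne a$ if $b_a\in I_{a'}$. All out-degrees are at most one, so this graph is $3$-colorable. We obtain a set $A'\subseteq A$ such that the sets $I_a$ for $a\in A'$ are disjoint, $b_a\notin I_{a'}$ for distinct $a,a'\in A'$, and
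\[\sum_{a\in A'}\bar e(a)\ge\frac{\eps}{60}\sum_{a\in A}\bar e(a).\]

Starting from $K$, perform the following exchange for each $a\in A'$ in turn. On the path from $a$ to $b_a$ in the current tree, let $x$ be the first vertex at distance at least $|ab_a|+\bar e(a)$ from $a$ along the path. Delete the edges and the internal vertices of the subpath from $a$ to $x$. Add the edge $ab_a$ with weight $|ab_a|+\delta$.

We show by induction that the exchange is possible, yields a tree, and deletes only edges with both ends in $I_a$. By the induction hypothesis and the choice of $A'$, the earlier exchanges have not deleted $b_a$, and they have neither deleted nor added an edge incident to $I_a$. If $b_a\in I_a$, the current path is therefore the original one, of length $|ab_a|+e(a)$. Otherwise it follows the track out of $I_a$ and has length at least $10r$. Since $|ab_a|+\bar e(a)\le5r$, in both cases $x$ exists and $|ax|_T<6r$. The deleted vertices have degree two, so the deletion leaves two components, which $ab_a$ reconnects. This completes the induction.

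Let $T'$ be the final tree. A vertex deleted in the exchange for $a$ is within $T$-distance $5r$ of $a$, and $a$ survives. Each exchange saves weight at least $\bar e(a)-\delta\ge\bar e(a)/2\ge\delta$. This proves (a), and it shows that $g\le\Delta$ and
\begin{equation}\label{eq:gain}
\sum_{a\in A}\bar e(a)=O(\Delta/\eps).
\end{equation}

\smallskip
\emph{Counting.} There are $O(\Delta/\delta)$ deep ports. Each of the $O(\Delta/r)$ tracks has $O(1/\eps)$ markers that are not inner. By~\eqref{eq:gain}, at most $O(\Delta/(\eps r))$ inner markers have $e(a)\ge r$. Hence $|Z|=O(\Delta/\delta)$. Finally, $F$ has $O(1/\eps)$ edges per deep port and at most $\sum_{a\in A}2\bar e(a)/\delta$ other edges. This proves (b).
\end{proof}

We now apply Lemma~\ref{lem:scale} at all scales $r\ge1/\eps$. Put $\Lambda=16/\eps$. The $p$-th \emph{epoch} consists of those among these scales that lie in $[\Lambda^p,\Lambda^{p+1})$. We process the nonempty even epochs in increasing order, starting with the MST as the current tree. In an epoch, we apply the lemma to the current tree once for every scale $r$ of the epoch. We denote that tree by $T_r$ and the outputs by $P_r,Z_r,F_r,\Delta_r$. The lightest of the resulting trees $T'$ becomes the current tree for the next even epoch. The odd epochs are processed separately in the same way.

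\begin{lemma}\label{lem:epochs}
\begin{enumerate}
\item[(a)] We have $w(T_r)\le n$, $\Delta_r=O(n)$ and $\sum_r\Delta_r=O(n\ell)$. Consequently $\sum_r r|Z_r|=O(n\ell/\eps)$ and $\sum_r r|F_r|=O(n\ell/\eps^2)$.
\item[(b)] Let $r_0\le r$ lie in epochs of the same parity. Every vertex of $T_{r_0}$ reaches $V(T_r)$ by a walk of weight at most $\delta/2$ through the successive current trees. Every point of $X$ is within $\delta/2$ of $V(T_r)$, and within $3\delta$ of $P_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
An epoch has at most $\log\Lambda=O(\ell)$ scales. At each of them, $w(T)-w(T')$ is at most the decrease made at the end of the epoch. These decreases total at most $n$ for each parity. New edges from earlier epochs weigh at most $5r/\Lambda<r$, so the edges of $T_r$ heavier than $r$ are MST edges. An MST edge of weight $x$ contributes at most $\sum_{r<x}r\le2x$ to the terms $\lambda r$. Since also $\sum_r r\le4n$, part (a) follows.

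For (b), concatenate the paths given by Lemma~\ref{lem:scale}(a). Their total weight is at most $7(r/\Lambda)(1+1/\Lambda+\cdots)\le\delta/2$. The last assertion follows by starting from the MST.
\end{proof}

\subsection{Small hop-diameter}\label{sec:small}

We prove Theorem~\ref{thm:frame} for $3\le k\le\log n$. If $k=2j+1$, put $B=n^{2/k}$. If $k=2j+2$, put $B=(n/\eps)^{2/k}$. Then $B\ge4$ and $kB=\Psi_\eps(n,k)$. The graph $H_0$ has four parts.

\paragraph{Climbing.}
Let $M_0=X$. For $1\le i\le j$ with $B^i\le n$, let $M_i$ be a $B^i$-net of $X$, and join every point of $M_{i-1}$ to its nearest point of $M_i$. We have $|M_i|\le2n/B^i$, so these edges weigh $O(kBn)$. They lead from any point $u$ to a point $u_i\in M_i$ with at most $i$ hops and length at most $2B^i$. Here $u_0=u$.

\paragraph{The top scales.}
Suppose that some scale has $\delta>B^j$. If $k$ is odd, then $|M_j|\le2\sqrt B$, and we add the clique on $M_j$. If $k$ is even, then $|M_j|\le2\eps B$, and we apply Lemma~\ref{lem:two} to $M_j$. In both cases the weight is $O(Bn)$. A pair $u,v$ with $\delta>B^j$ gets a path through $u_j$ and $v_j$ with at most $k$ hops and length $|uv|+O(\delta)$. For these scales we set $Y_r=\emptyset$ and $h_r=k$.

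\paragraph{Reaching the ports.}
For a scale with $\delta\le B^j$, let $i\ge0$ be the least integer with $\delta\le B^{i+1}$. Put $h_r=k-2i-2\ge1$. The path from $u$ to $u_i$ has length at most $2\delta$, because $i=0$ or $B^i<\delta$.

If $\delta<1$, let $Y_r$ be a $\delta$-net of $X$, and join every point to its nearest point of $Y_r$. The second alternative of (ii) then holds. If $\delta\ge1$, let $Y_r$ be a $\delta$-net of $Z_r$. Join every point of $M_i$ to its nearest port in $P_r$ and, if that port is in $Z_r$, also to its nearest point of $Y_r$.

These edges have length at most $4\delta$. For a given $i$, summing over the scales gives weight $O(|M_i|B^{i+1})=O(Bn)$. The total is $O(kBn)$.

Let $u,v$ have a scale $r$ with $1\le\delta\le B^j$, and let $a,c$ be the ports joined to $u_i,v_i$. Then $|ac|\le r+10\delta\le2r$. If both ports are in $Z_r$, the second alternative of (ii) holds, with $|u'v'|\le r+12\delta\le2r$. Otherwise, say $a\notin Z_r$. We must then join $a$ to $c$ with at most $h_r$ hops and length $|ac|+O(\delta)$.

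\paragraph{Moving along the tracks.}
For every scale with $1\le\delta\le B^j$, we add $F_r$ and further edges that depend on $h_r$. Each value of $h_r$ occurs at $O(\log B)$ of these scales. By Lemma~\ref{lem:scale}(c), either $ac\in F_r$, or it suffices to use at most one edge of $F_r$ and then advance fewer than $5/\eps$ ports along a track.

\smallskip
\noindent\emph{Case 1: $h_r\le2$.} Join every port outside $Z_r$ to all ports on its track within $T_r$-distance $5r$. Then $a$ and $c$ are adjacent. There are $O(n/\delta)$ ports on tracks, so the weight is $O(n/\eps^2)$ per scale. There are $O(\log B)$ such scales.

\smallskip
\noindent\emph{Case 2: $3\le h_r\le5/\eps$.} Number the ports along each track, starting from $0$. Apply the median construction to every window of up to $10/\eps$ consecutive ports that starts at a multiple of $5/\eps$. The advance along the track takes at most two hops. Each piece of a track lies in at most two windows, so the weight is $O(n/\eps)$ per scale. There are $O(\eps^{-1}\log B)$ such scales.

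\smallskip
\noindent\emph{Case 3: $h_r>5/\eps$.} Join consecutive ports on each track. The weight is at most $n$ per scale, and there are $O(\log n)$ such scales.

\medskip
This proves (ii). By Lemma~\ref{lem:epochs}(a), the lightness of $H_0$ is
\[O(kB+\eps^{-2}\ell+\eps^{-2}\log B+\log n)=O(kB+\eps^{-2}\ell).\]
Indeed, $\log B\le4\ell$ if $B\le\eps^{-4}$, and $\eps^{-2}\log B=O(B)$ otherwise.

The first bound in (i) follows from Lemma~\ref{lem:epochs}(a) and $\sum_{r<1/\eps}rn=O(n/\eps)$. For the second, we have $|Y_r|\le2n/B^i\le2n^{1-2i/k}=2n^{(h_r+2)/k}$. Finally, $h_r$ has the parity of $k$, and $h_r=1$ forces $i=j-1$. Thus (iii) holds with $M=M_{j-1}$.

\subsection{Large hop-diameter}\label{sec:large}

When $k>\log n$, we cannot afford weight $\Omega(n)$ at every scale. The next two lemmas allow many scales to share the same edges.

\begin{lemma}\label{lem:runs}
Let $\rho\ge2$ be an integer and let $0<\tau\le n$. Let $N,N'\subseteq X$ be such that $|N|\le2\rho n/\tau$ and every point of $X$ is within $\tau$ of $N'$. There is a graph of weight $O(n)$ in which every point of $N$ reaches $N'$ with at most $\rho$ hops and length at most $2\tau$. All but $O(n/\tau)$ of its edges join consecutive points of $N$ in the order of the tour.
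\end{lemma}
\begin{proof}
Join the points of $N$ into a path in the order of the tour. Cut this path greedily into runs that have at most $\rho$ points and length at most $\tau$. There are at most $1+|N|/\rho+2n/\tau=O(n/\tau)$ runs. Join the first point of each run to its nearest point of $N'$.
\end{proof}

Given a rooted weighted tree and a width $\sigma$, the \emph{band} of a vertex is its weighted depth divided by $\sigma$ and rounded down. Its \emph{top} is its highest ancestor in the same band.

\begin{lemma}\label{lem:bands}
Let $T$ be a dominating tree with $w(T)\le n$, and let $0<\sigma\le n$. There are a map $\pi:V(T)\to V(T)$ with $|x\,\pi(x)|\le3\sigma$ for all $x$, and a graph $D$ with weight $O(n)$ and $O(n/\sigma)$ edges, with the following property. For all $x,y\in V(T)$, the graph $D$ contains a path from $\pi(x)$ to $\pi(y)$ with length at most $|xy|_T+2\sigma$ and at most $|xy|_T/\sigma+2$ hops.
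\end{lemma}
\begin{proof}
Let $K$ be the $\sigma$-pruning of $T$. Let $x'$ be the lowest ancestor of $x$ in $K$, and let $\pi(x)$ be the top of $x'$ for width $\sigma$. Since $K$ has $O(n/\sigma)$ leaves, it is a union of $O(n/\sigma)$ edge-disjoint vertical paths. A vertical path of weight $L$ changes band at most $1+L/\sigma$ times, so $K$ contains $O(n/\sigma)$ tops. To form $D$, join each top $z\in V(K)$ other than the root to the top of the parent of $z$. The length of this edge is at most $\sigma$ plus the weight of the parent edge of $z$. Hence $D$ weighs $O(n)$.

Let $z$ now be the lowest common ancestor of $x'$ and $y'$. Going upwards in $D$ leads from $\pi(x)$ to the top of $z$, with length at most $|x'z|_T+\sigma$ and at most $|x'z|_T/\sigma+1$ hops. The same holds for $y$, and $|x'y'|_T\le|xy|_T$.
\end{proof}

We now prove Theorem~\ref{thm:frame} for $k\ge10^5(\log n+\eps^{-2})$. Set $h_r=\lfloor k/2\rfloor$ for every scale. Then (iii) and the second bound in (i) are immediate. For $\delta<1$, we again let $Y_r$ be a $\delta$-net of $X$ and join every point to its nearest point of $Y_r$. These edges weigh $O(n)$ in total.

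\paragraph{Blocks.}
Let $q\ge1$ be the largest integer with $\Lambda^{2q}\le k/100$. Group the epochs of each parity into \emph{blocks} of $q$ successive epochs, where the last block may be shorter. Since $\Lambda^{2q}\ge\sqrt{k/100}$, the number of blocks is $O(1+\log n/\log k)=O(\Psi(n,k))$.

Fix a block. Let $r_0$ be its smallest scale, and put $\delta_0=\eps r_0$ and $\sigma=\delta_0/8$. Every scale $r$ of the block satisfies $r/\sigma\le8\Lambda^{2q-1}/\eps\le k/200$. Apply Lemma~\ref{lem:bands} to $T_{r_0}$ and $\sigma$. For each scale $r$ of the block, let $Y_r$ be a $\delta$-net of $\pi(Z_r)$. Add to $H_0$:
\begin{itemize}
\item the graph $D$;
\item the edge $\pi(x)\pi(y)$ for every new edge $xy$ created in the block, and for every $xy\in F_r$ with $r$ in the block;
\item an edge from each point of $\pi(Z_r)$ to its nearest point of $Y_r$, for every $r$ in the block.
\end{itemize}
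By Lemmas~\ref{lem:scale} and~\ref{lem:epochs}, these edges have lightness $O(\Psi(n,k)+\eps^{-2}\ell)$ over all blocks, and the first bound in (i) holds.

Consider a walk of weight $L$ from $x$ to $y$ in the trees of the block. It consists of some number $m$ of new edges created in the block, and $m+1$ possibly trivial walks in $T_{r_0}$. The weight of each of these new edges exceeds the distance between its ends by at least $8\sigma$. Its image under $\pi$ is therefore shorter than its weight by at least $2\sigma$. Apply Lemma~\ref{lem:bands} to the $m+1$ walks. Since the new edges weigh at least $8\sigma m$ in total, we obtain
\begin{equation}\label{eq:walk}
\text{a $\pi(x)$--$\pi(y)$ path in $H_0$ with length at most $L+2\sigma$ and at most $L/\sigma+2$ hops.}
\end{equation}
If $L\le5r$ for a scale $r$ of the block, this path has at most $k/40+2$ hops.

\paragraph{Climbing.}
Put $\rho=\lfloor k/(16\log n)\rfloor\ge2$. Let $N_0=X$, and let $N_i$ be a $\rho^i$-net of $X$ for each $i\ge1$ with $\rho^i\le n$. Connect $N_{i-1}$ to $N_i$ by Lemma~\ref{lem:runs} with $\tau=\rho^i$.

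For each block, every point of $X$ is within $\delta_0/2+3\sigma\le\delta_0$ of $\pi(V(T_{r_0}))$. Choose $i$ with $\rho^i\le\delta_0<\rho^{i+1}$, and connect $N_i$ to $\pi(V(T_{r_0}))$ by Lemma~\ref{lem:runs} with $\tau=\delta_0$.

Since $\log n/\log\rho=O(\Psi(n,k))$, the lemma is used $O(\Psi(n,k))$ times. For each block, every point now reaches $\pi(x)$ for some $x\in V(T_{r_0})$, with length at most $6\delta_0$ and at most $\rho(\log n+1)\le k/8$ hops.

\paragraph{Paths.}
Let $u,v$ have a scale $r$ in the block. Climb from $u$ to $\pi(x)$. By Lemmas~\ref{lem:epochs}(b) and~\ref{lem:scale}(a), a walk of weight at most $5\delta/2$ leads from $x$ to a port $a\in P_r$. Follow it to $\pi(a)$ using~\eqref{eq:walk}. Note that $|ua|\le9\delta$. In the same way, $v$ reaches $\pi(c)$ for a port $c$, and $|ac|\le r+18\delta\le2r$. Each of the two paths has length $O(\delta)$ and at most $k/8+k/40+2$ hops.

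If $a,c\in Z_r$, one more hop on each side reaches points $u',v'\in Y_r$ with $|u'v'|\le r+22\delta\le2r$. At most $k/2$ hops have been used in total. Otherwise, Lemma~\ref{lem:scale}(c) and~\eqref{eq:walk} join $\pi(a)$ to $\pi(c)$ with length $|ac|+O(\delta)$ and at most $k/40+3$ hops. This proves (ii).

\paragraph{The remaining values of $k$.}
Suppose that $\log n<k<10^5(\log n+\eps^{-2})$. Use the construction of Section~\ref{sec:small} for the largest even $k_1\le\log n$. We have $k_1\ge4$ and $n^{1/k_1}\le4$, so (i)--(iii) hold for $k$. Moreover,
\[\Psi_\eps(n,k_1)=O(k_1\eps^{-2/k_1})=O(\log n+\ell/\eps)=O(\Psi(n,k)+\eps^{-2}).\]
For the second step, distinguish between $k_1\ge\ell$ and $k_1<\ell$. For the third, either $\log n\le\eps^{-2}$ or $k=O(\log n)$. This completes the proof of Theorem~\ref{thm:frame}.\qed

\section{Lower bounds on the line and in the plane}\label{sec:lb}

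\thmlb*

Both statements rest on the fact that, in a light graph on the line, most points cannot travel far in a few hops.

\begin{lemma}\label{lem:slow}
Let $H$ be a graph of weight at most $\lambda m$ on the points $1,\dots,m$ of the line, and let $b>0$. Put $R_j=(1+b)^j(1+1/b)^{32\lambda}$. Call a point $u$ \emph{slow} if, for all $j\ge0$, every point $x$ within $j$ hops of $u$ satisfies $1+|ux|\le R_j$. Then at most $m/8$ points are not slow.
\end{lemma}
\begin{proof}
The function $\varphi(y)=\max\{0,\ln(1+1/y)-\ln(1+b)\}$ is non-increasing on $(0,\infty)$ and vanishes for $y\ge1/b$. Since $y\ln(1+1/y)+\ln(1+y)$ is an antiderivative of $\ln(1+1/y)$, the integral of $\varphi$ is $\ln(1+1/b)$. Write $|e|$ for the length of an edge $e$, and define
\[\Phi(u)=\sum_{e\in H}\ \sum_{x\text{ an end of }e}\varphi\Bigl(\frac{1+|ux|}{|e|}\Bigr).\]
For fixed $e$ and $x$, the sum of this term over all $u$ is at most $2\sum_{z\ge1}\varphi(z/|e|)\le2|e|\ln(1+1/b)$. Thus $\sum_u\Phi(u)\le4\lambda m\ln(1+1/b)$. By Markov's inequality, all but $m/8$ points satisfy $\Phi(u)\le32\lambda\ln(1+1/b)$.

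Every such point is slow. Indeed, along a simple path $u=x_0,\dots,x_j$ we have
\[\ln(1+|ux_j|)\le\sum_{i<j}\ln\Bigl(1+\frac{|x_ix_{i+1}|}{1+|ux_i|}\Bigr)\le j\ln(1+b)+\Phi(u).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Lightness is always at least $1$, so we may assume $n\ge100$.

\smallskip
\emph{The line.} Let $H$ have hop-diameter $k$ and lightness $\lambda$. For any $b$, the first third and the last third of the line each contain at least $n/6$ slow points. This gives at least $n^2/36$ \emph{far pairs}, each consisting of two slow points at distance at least $n/3$. In particular $R_k\ge n/3\ge\sqrt n$. Taking $b=(\ln n)/(4k)$ yields
\begin{equation}\label{eq:lb}
\lambda\ge\frac{\ln n}{128\ln(1+4k/\ln n)}.
\end{equation}
This is the required bound for $k>\log n$.

For $k\le\log n$, inequality~\eqref{eq:lb} gives $\lambda=\Omega(k)$. Now take $b=\lambda/k$. Then $1+b=O(b)$ and $(1+1/b)^{32\lambda}\le e^{32k}$, so
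\begin{equation}\label{eq:R}
R_j\le2^{O(k)}b^j\qquad\text{for all }j\le k.
\end{equation}
If $k=2j$, the path of a far pair shows that $2R_j\ge n/3$, and so $b^k\ge2^{-O(k)}n^2$.

If $k=2j+1$, we claim that $\lambda R_j^2=\Omega(n^2)$. This is clear when $R_j\ge n/12$. Otherwise the path of each far pair has exactly $k$ edges, and its middle edge has length at least $n/6$. There are at most $6\lambda$ edges that long. Each is the middle edge for $O(R_j^2)$ far pairs, because the two points lie within $R_j$ of its two ends. The claim follows, and~\eqref{eq:R} again gives $b^k\ge2^{-O(k)}n^2$. For both parities, $\lambda=kb=\Omega(kn^{2/k})$.

\smallskip
\emph{The plane.} If $k$ is odd or $k>\log n\ge\log(1/\eps)$, then $\Psi_\eps(n,k)=O(\Psi(n,k))$ and the line suffices. Let $k=2j+2\le\log n$, and take the two rows
\[\{1,\dots,\lceil n/2\rceil\}\times\{0\}\qquad\text{and}\qquad\{1,\dots,\lfloor n/2\rfloor\}\times\{n\}.\]
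A ball within one row is covered by three balls of half the radius, and a ball that meets both rows is covered by two. So this set, like the line, has doubling dimension at most $2$.

Let $H$ be a $(1+\eps)$-spanner with hop-diameter $k$, and write its weight as $\lambda\lfloor n/2\rfloor$. Its lightness is $\Theta(\lambda)$, and at most $\lambda$ of its edges join the two rows. Projecting $H$ onto the first row and applying~\eqref{eq:lb} shows that $\lambda=\Omega(k)$. Apply Lemma~\ref{lem:slow} with $b=\lambda/k$ to the edges inside each row. Then~\eqref{eq:R} holds, and there are $\Omega(n^2)$ pairs $u,v$ of slow points in different rows.

The spanner path of such a pair is shorter than $3n$. It therefore changes rows exactly once, by an edge $xy$ with $x$ in the row of $u$. The function $z\mapsto\sqrt{n^2+z^2}$ is $\frac12$-Lipschitz for $|z|\le n/2$, so $|xy|\ge|uv|-\frac12(|ux|+|yv|)$. The stretch bound now gives
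\[|ux|+|yv|\le2\eps|uv|\le3\eps n.\]
One of the two subpaths within the rows has at most $j$ hops, so also $1+\min\{|ux|,|yv|\}\le R_j$. Since $\eps n\ge1$, an edge $xy$ serves $O(R_j\eps n)$ of these pairs. Hence $\lambda R_j=\Omega(n/\eps)$. By~\eqref{eq:R} we get $b^{j+1}\ge2^{-O(k)}n/\eps$, that is, $\lambda=\Omega(k(n/\eps)^{2/k})$.
\end{proof}

\section{From the framework to light spanners}\label{sec:apps}

For $k=1$, the clique has lightness $O(n^2)$. For $k=2$, Lemma~\ref{lem:two} with $M=X$ gives lightness $O(n/\eps)$. These prove all our lightness bounds for $k\le2$. For $k\ge3$, we start from the graph $H_0$ of Theorem~\ref{thm:frame}. It remains to connect the pairs of $Y_r$ at distance at most $2r$ with at most $h_r$ hops.

\subsection{Doubling metrics}\label{sec:doubling}

\thmdoubling*

For every scale $r$, join all pairs of $Y_r$ at distance at most $2r$. By Theorem~\ref{thm:frame}(ii), the result has hop-diameter $k$ and stretch $1+O(\eps)$.

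The \emph{degree} of $y\in Y_r$ is the number of points of $Y_r$ within $2r$ of $y$. It is at most $(4/\eps)^d$, since a ball of radius $\delta/2$ contains at most one point of $Y_r$. Together with Theorem~\ref{thm:frame}(i), this gives the theorem with an extra factor $\ell$ in the second term. We remove that factor by showing that large degrees are rare.

\begin{lemma}\label{lem:crowded}
Let $\eta\in[\eps,1/32]$ be a power of two, and put $D_\eta=22\eta^{-1}(64\eta/\eps)^d$. Let $m_r(\eta)$ be the number of points of $Y_r$ with degree at least $D_\eta$. Then
\[\sum_{r\ge8/\eps}r\,m_r(\eta)=O\bigl(n\eps^{-1}\log(1/\eta)\bigr).\]
\end{lemma}
\begin{proof}
For the analysis only, run the process of Section~\ref{sec:mst} with $\eta$ in place of $\eps$, and denote its outputs by $P'_s$ and $Z'_s$. For $r\ge8/\eps$, consider the scale $s=\eps r/(8\eta)\ge1/\eta$. Map each point of $Y_r$ to its nearest port in $P'_s$. Points move by at most $3\eta s=3\delta/8$, so the map is injective.

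Consider the points of $Y_r$ in one ball of radius $s/2$. Their ports are pairwise within $2s$. By Lemma~\ref{lem:scale}(b) and (c), those of the ports that are outside $Z'_s$ lie on a single track, within tree distance $5s$ of any one of them, and more than $\eta s$ apart. There are thus at most $11/\eta$ of them.

Let $N$ be a $4r$-net of the points counted by $m_r(\eta)$, and let $S$ be the set of points of $Y_r$ within $4r$ of $N$. Then $|S|\ge m_r(\eta)$. The balls of radius $2r$ around the points of $N$ are disjoint, so $|S|\ge|N|D_\eta$. On the other hand, $S$ is covered by $|N|(8r/s)^d=|N|(64\eta/\eps)^d$ balls of radius $s/2$. Therefore
\[|S|\le|Z'_s|+|N|D_\eta/2\le|Z'_s|+|S|/2.\]
It follows that $r\,m_r(\eta)\le(16\eta/\eps)\,s|Z'_s|$. By Lemma~\ref{lem:epochs}(a), $\sum_s s|Z'_s|=O(n\eta^{-1}\log(1/\eta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
We have $D_{2\eta}\le2^dD_\eta$ and $(4/\eps)^d\le2^dD_{1/32}$. So every degree is either less than $D_\eps=22\cdot64^d/\eps$, or lies in $[D_\eta,2^dD_\eta]$ for some $\eta$ as in Lemma~\ref{lem:crowded}. The added edges therefore weigh at most
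\begin{align*}
&\sum_{r<8/\eps}2rn(4/\eps)^d+D_\eps\sum_r2r|Y_r|+\sum_\eta2^dD_\eta\sum_{r\ge8/\eps}2r\,m_r(\eta)\\
&\qquad\le2^{O(d)}n\Bigl(\eps^{-(d+1)}+\eps^{-2}\ell+\eps^{-(d+1)}\sum_\eta\eta^{d-1}\log\frac1\eta\Bigr).
\end{align*}
Since $d\ge2$, the last sum is $O(1)$ and $\eps^{-2}\ell\le\eps^{-(d+1)}$. Adding the weight of $H_0$ completes the proof.
\end{proof}

\subsection{General metrics}\label{sec:general}

\thmgeneral*

We use a weighted form of Awerbuch's ball-growing argument~\cite{Awe85}.

\begin{lemma}\label{lem:balls}
Let $Y$ be a set of $m$ points with weights $\mu\ge0$, let $\tau>0$, and let $\kappa\ge1$ be an integer. There is a family of rooted trees on subsets of $Y$, each with at most $\kappa$ levels below the root and with edges of length at most $\tau$, with the following properties. The $\mu$-weights of their vertex sets sum to at most $m^{1/\kappa}\mu(Y)$. Any two points at distance at most $\tau$ lie in a common tree, at levels that sum to at most $2\kappa-1$.
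\end{lemma}
\begin{proof}
Form the graph on $Y$ that joins the pairs at distance at most $\tau$, and repeat the following step until it is empty. Take a remaining vertex of maximum weight, and let $U_i$ be the set of vertices within $i$ hops of it in the remaining graph. Since $\mu(U_\kappa)\le m\mu(U_0)$, some $i<\kappa$ satisfies $\mu(U_{i+1})\le m^{1/\kappa}\mu(U_i)$. Output a breadth-first tree of $U_{i+1}$ and delete $U_i$.

The deleted sets are disjoint, which gives the weight bound. When the first of two adjacent vertices is deleted, it lies in $U_i$ and the other lies in $U_{i+1}$.
\end{proof}

We also note that $|Y_r|\le2n/(\eps r)$. By Theorem~\ref{thm:frame}(i), joining all pairs of $Y_r$ at distance at most $2r$, for all scales $r\ge R$, adds lightness at most
\begin{equation}\label{eq:direct}
\frac1n\sum_{r\ge R}2r|Y_r|^2=O(\eps^{-2}\ell\cdot n/R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
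For $\kappa=1$, use Lemma~\ref{lem:two}. Let $\kappa\ge2$. At a scale $r$, we apply Lemma~\ref{lem:balls} for each of the $2/\eps$ thresholds $\tau\in\{\delta,2\delta,\dots,2r\}$. A pair uses the smallest threshold that is at least its distance.

\smallskip
\noindent\emph{Case 1: $h_r\ge2$.} Put $q=\lfloor h_r/2\rfloor$. Apply the lemma to $Y_r$ with unit weights and parameter $\kappa'=\min\{\kappa,3q\}$. In each tree, join every vertex to its ancestor three levels up, or to the root if there is no such ancestor. A pair $u',v'$ at distance at most $2r$ gets a path through a root, with at most $2q\le h_r$ hops and length at most $(2\kappa-1)(|u'v'|+\delta)$.

Since $h_r+2\le6q$, Theorem~\ref{thm:frame}(i) gives $|Y_r|^{1/\kappa'}\le n^{1/\kappa}+2\beta^2$. The total weight for these scales is
\[O\Bigl(\eps^{-1}(n^{1/\kappa}+\beta^2)\sum_r r|Y_r|\Bigr)=O\bigl(\eps^{-2}\ell\,(n^{1/\kappa}+\beta^2)\,n\bigr).\]

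\smallskip
\noindent\emph{Case 2: $h_r=1$ and $r\ge n/\beta^2$.} Use direct edges. By~\eqref{eq:direct}, they have lightness $O(\eps^{-2}\ell\beta^2)$.

\smallskip
\noindent\emph{Case 3: $h_r=1$ and $r<n/\beta^2$.} Let $M$ be as in Theorem~\ref{thm:frame}(iii). Assign each point of $M$ to its nearest point in a $\delta$-net $N$ of $X$, and let $\mu(y)$ count the points assigned to $y$. Apply the lemma to $N$ and $\mu$ with parameter $2$. Join each point of $M$ to the root of every tree that contains its net point.

A pair $u,v$ of scale $r$ climbs to $M$ with at most $k-3$ hops in total. The two net points are within $|uv|+6\delta\le2r$ of each other. Two more hops through a root give a path of length $3|uv|+O(\delta)$, and $3\le2\kappa-1$. The weight at scale $r$ is
\[O\bigl(\eps^{-1}|M|\sqrt{|N|}\,r\bigr)=O\bigl(\eps^{-3/2}\beta^3\sqrt{nr}\bigr).\]
Summing over $r<n/\beta^2$ gives $O(\eps^{-3/2}\beta^2n)$.

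\smallskip
The theorem follows, because $\beta^2=O(\Psi(n,k))$ and $\Psi_\eps(n,k)\le\Psi(n,k)/\eps$.
\end{proof}

\subsection{Tree covers, Euclidean spaces, and sparsity}\label{sec:cor}

\corother*

\begin{proof}
(a) Fix a scale $r$ and a set $Y\subseteq X$. Root each tree of the cover, and use bands of width $t\delta$. In each tree, join every $y\in Y$ to the tops of its ancestors within tree distance $2tr$, including the top of $y$ itself. This adds $O(\gamma/\eps)$ edges of length $O(tr)$ per point. If $y,y'\in Y$ and $|yy'|\le2r$, consider a tree in which the pair has stretch at most $t$. The top of their lowest common ancestor gives a two-hop path of length at most $t|yy'|+2t\delta$.

When $h_r\ge2$, apply this to $Y_r$. The total lightness is $O(\gamma t\eps^{-2}\ell)$. When $h_r=1$ and $r<R=n/\beta^{3/2}$, apply it to the set $M$ of Theorem~\ref{thm:frame}(iii). The total lightness is $O(\beta^{3/2}\gamma t/\eps)$. When $h_r=1$ and $r\ge R$, use direct edges, which have lightness $O(\beta^{3/2}\eps^{-2}\ell)$ by~\eqref{eq:direct}. The claim follows from the inequality $\beta^{3/2}x\le\beta^2+x^4$ with $x=\gamma t\eps^{-2}\ell$.

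\smallskip
(b) Here $h_r\ge2$ at every scale, and constants may depend on $d$. We use thin strips, as in~\cite{CCL24}. Take an $\eps$-net of the unit sphere, which has $O(\eps^{1-d})$ directions. For each direction, take a box of size $4r\times4\delta\times\dots\times4\delta$ whose long side has that direction, together with all its translates by integer multiples of half its sides. A point lies in $O(1)$ boxes per direction, and any two points at distance at most $2r$ share a box for some direction.

A box contains $O(1/\eps)$ points of $Y_r$. Order them along its long side and apply the median construction. This gives two-hop paths with additive error $O(\delta)$. It uses $O(\eps^{1-d}\ell|Y_r|)$ edges, each of length $O(r)$. By Theorem~\ref{thm:frame}(i), the total lightness of these edges is $O(\eps^{-d}\ell^2)$.

\smallskip
(c) Kahalon et al.~\cite{KLMS22} proved that, for every $k\ge2$, the metric $X$ has a $(1+\eps)$-spanner with hop-diameter $k$ and at most $Gn$ edges, where $G=\eps^{-O(d)}\alpha_k(n)$. Its edges of length at most $2R$ have lightness at most $2GR$ and serve all pairs of scale below $R$. We add these edges to the spanner of Theorem~\ref{thm:doubling}, and omit the edges built only for those scales.

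We take $R=\max\{1/\eps,B/G\}$ when the construction of Section~\ref{sec:small} is used, and $R=1/\eps$ otherwise. A term $O(B)$ is already present in the lightness of that construction. Also $G/\eps\le\eps^{-O(d)}+\alpha_k(n)^2$ and $\alpha_k(n)^2=O(\Psi(n,k))$. So the lightness is as claimed.

It remains to count the edges. For $k=2$, there are $O(\log n)$ remaining scales, and each gives $\eps^{-O(d)}$ edges per point. Let $k\ge3$. Every remaining scale has $\delta\ge1$. At such a scale, consider the edges of $F_r$, the new edges, the track edges, the edges inside $Y_r$, the edges from $\pi(Z_r)$ to $Y_r$, and the graph $D$ if the scale starts a block. Together they number $\eps^{-O(d)}n/\delta$, and this sums to $\eps^{-O(d)}n$. The applications of Lemma~\ref{lem:runs} use $O(n)$ distinct edges.

In Section~\ref{sec:small}, the edges that lead from the sets $M_i$ with $i\ge1$ to ports and nets number $\sum_{i\ge1}O(|M_i|\log B)=O(n)$. Those that lead from $M_0$ number $O(n\log(G/\eps))$, since only the scales with $B/G\le r\le B/\eps$ contribute. Finally, $|M_j|=O(\sqrt n)$, so keeping one path for each pair of $M_j$ takes $O(n)$ edges.
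\end{proof}

\begin{thebibliography}{KLMS22}
\small
\bibitem[ADM95]{ADM95} S. Arya, G. Das, D. M. Mount, J. S. Salowe, and M. Smid. Euclidean spanners: short, thin, and lanky. STOC 1995.
\bibitem[Awe85]{Awe85} B. Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.
\bibitem[BLW19]{BLW19} G. Borradaile, H. Le, and C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. SODA 2019.
\bibitem[BM25]{BM25} S. Bhore and L. Milenkovi\'c. Light spanners with small hop-diameter. ICALP 2025. arXiv:2505.04536.
\bibitem[CCL24]{CCL24} H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Optimal Euclidean tree covers. SoCG 2024.
\bibitem[CCL25]{CCL25} H.-C. Chang, J. Conroy, H. Le, S. Solomon, and C. Than. Light tree covers, routing, and path-reporting oracles via spanning tree covers in doubling graphs. STOC 2025. arXiv:2503.22669.
\bibitem[CW16]{CW16} S. Chechik and C. Wulff-Nilsen. Near-optimal light spanners. SODA 2016.
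\bibitem[DES08]{DES08} Y. Dinitz, M. Elkin, and S. Solomon. Shallow-low-light trees, and tight lower bounds for Euclidean spanners. FOCS 2008. arXiv:0801.3581.
\bibitem[ES15]{ES15} M. Elkin and S. Solomon. Optimal Euclidean spanners: really short, thin, and lanky. \emph{J. ACM}, 62(5), 2015.
\bibitem[GGN04]{GGN04} J. Gao, L. J. Guibas, and A. Nguyen. Deformable spanners and applications. SoCG 2004.
\bibitem[Got15]{Got15} L.-A. Gottlieb. A light metric spanner. FOCS 2015.
\bibitem[KLMS22]{KLMS22} O. Kahalon, H. Le, L. Milenkovi\'c, and S. Solomon. Can't see the forest for the trees: navigating metric spaces by bounded hop-diameter spanners. PODC 2022. arXiv:2107.14221.
\bibitem[KRY95]{KRY95} S. Khuller, B. Raghavachari, and N. E. Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica}, 14(4), 1995.
\bibitem[LLS25]{La25} A. La, H. Le, S. Solomon, C. Than, Vinayak, S. Yang, and T. Zhang. Optimal bounds for spanners and tree covers in doubling metrics. arXiv:2508.11555.
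\bibitem[LMS23]{LMS23} H. Le, L. Milenkovi\'c, and S. Solomon. Sparse Euclidean spanners with optimal diameter: a general and robust lower bound via a concave inverse-Ackermann function. SoCG 2023.
\bibitem[LS19]{LS19} H. Le and S. Solomon. Truly optimal Euclidean spanners. FOCS 2019.
\bibitem[LS23]{LS23} H. Le and S. Solomon. A unified framework for light spanners. STOC 2023. See also arXiv:2111.13748.
\end{thebibliography}

\end{document}
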